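\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\E{\mathbb{E}}

\begin{document}

\title{Stripe Ground States of a Doped Antiferromagnet with Long-Range Coulomb Repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A proof is given that Coulomb-frustrated phase separation produces stripes in a microscopic quantum model of a doped antiferromagnet. The model is the square-lattice $t$-$J$ model with a repulsion $V/r$, at any fixed $J\ge 2000|t|$. As $V\to0$ and the hole concentration tends to $1/2$, every ground state consists, over any fixed number of periods, of equally spaced full and empty stripes parallel to a lattice axis. The stripe width, the energy, and the charge structure factor are obtained in asymptotically exact form in terms of a single wall tension. The only numerical input is the published ground-state energy of the $6\times6$ Heisenberg cluster.
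\end{abstract}

\maketitle

A doped Mott insulator may favor separation into hole-rich and hole-free regions, but the charge of the holes forbids this on macroscopic scales. Emery, Kivelson, and their collaborators argued that the usual compromise is an array of stripes \cite{ekl,physicaC}, and this idea underlies the survey of stripe phases in Ref.~\cite{source}. Can it be shown that the ground state of an electron Hamiltonian really makes this compromise? The evidence has come from Ising models \cite{ute}, expansions about infinite dimension \cite{larged}, and numerical work \cite{arrigoni}. The rigorous results on the mechanism concern classical models. Stripes were first established for repulsions that decay much faster than Coulomb's \cite{gs,dr}. Recently Reggiani proved that they minimize the continuum Ohta--Kawasaki and Yukawa energies at equal volume fractions \cite{reg1}, and the former also at nearly equal ones \cite{reg2}.

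In all of these theorems the energy of a domain wall is put in by hand. In a doped antiferromagnet it is a property of a spin-1/2 Heisenberg ground state, for which no convergent expansion is known. The walls also fluctuate, because electrons hop, and the hopping spoils the reflection positivity of the spin problem. Here we overcome both difficulties for the $t$-$J$ model at large $J/|t|$, and obtain what is, to our knowledge, the first proof of the mechanism in a quantum antiferromagnet. The main new step (Sec.~III) shows that a tilted wall costs more than the exact, fully renormalized tension of a straight one, by an amount linear in the tilt.

\section{The $t$-$J$ Model with Coulomb Repulsion}

We begin with $N=(1-x)L^2$ electrons on an $L\times L$ torus, with no double occupancy, and
\be
H=T+J\sum_{\langle ij\rangle}\Big(\vec S_i\cdot\vec S_j-\frac{n_in_j}{4}\Big)
+\frac{V}{2L^2}\sum_{k\ne0}v(k)|n_k|^2,\qquad
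T=-t\sum_{\langle ij\rangle,s}(c^\dagger_{is}c_{js}+{\rm h.c.}).
\ee
Here $n_k=\sum_jn_je^{-ik\cdot j}$, and $v(k)=2\pi/|k|+O(1)$ on the Brillouin zone. This includes the periodized $V/r$ interaction with a neutralizing background. Let $e_H$ be the ground-state energy per site of $J\sum\vec S_i\cdot\vec S_j$ on the infinite filled lattice, and let $e_0=e_H-J/2$.

{\bf Theorem.} {\it Fix $J>0$ and real $t$ with $J\ge2000|t|$. Let $\sigma=\sigma(t,J)$ be the wall tension defined in Sec.~II, which obeys $J/8-|t|\le\sigma\le0.295J$, and let}
\be
h=2\pi\sqrt{\frac{\sigma}{7\zeta(3)V}} .
\ee
{\it Let $V\to0^+$ and $x\to1/2$, at any relative rate, with $L$ sufficiently large depending on $V$. Then every sequence of ground states has the following properties.}

{\bf 1) Energy:} {\it The energy per site is $(1-x)e_0+\pi^{-1}\sqrt{7\zeta(3)\sigma V}\,[1+o(1)]$.}

{\bf 2) Charge pattern:} {\it Measure the $n_i$ in a randomly placed square of side $Rh$, with $R$ fixed but arbitrary. With probability tending to one, the result agrees on all but a vanishing fraction of sites with alternately full and empty stripes of width $h$, parallel to a lattice axis.}

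{\bf 3) Structure factor:} {\it The structure factor of $2n_i-1$, normalized to unit weight and viewed as a measure in $q=hk$, concentrates on the points $(\pm j\pi,0)$ and $(0,\pm j\pi)$ with $j=1,3,5,\dots$. The four points of order $j$ together carry the weight $8/(\pi j)^2$.}

The rest of the paper is the proof. We set $J=1$ and $\tau=|t|$. The letter $C$ denotes numerical constants, while terms $O(L)$ may depend on every parameter except $L$. A bond is called ``active'' if exactly one of its ends is occupied, and $B$ is the number of active bonds. On the torus the short-range part of $H$ equals $e_0N+K$, where
\be
K=T+\frac B8+\sum_{\langle ij\rangle}\vec S_i\cdot\vec S_j-e_HN .
\ee
We use the same formula for $K$ on open rectangles.

Extend a measured pattern to a function $n(z)$ that is constant on unit cells. With $z_0$ uniform on the torus, $u(z)=2n(z_0+hz)-1$ is a stationary random field. Write its covariance as $G(r)=\int\cos(q\cdot r)\,d\mu(q)$. Passing from sites to cells multiplies the weight at $k$ by $1-O(k^2)$ and moves the remainder outside the Brillouin zone. This changes the Coulomb energy by only $O(V)$ per site, so
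\be
\frac h\sigma\Big[\frac{\langle H\rangle}{L^2}-(1-x)e_0\Big]
=\frac{h\langle K\rangle}{\sigma L^2}+I(\mu)+O(1/h),\qquad
I(\mu)=\frac{\pi^3}{7\zeta(3)}\int_{q\ne0}\frac{d\mu}{|q|}.
\label{scaled}
\ee
A square wave of unit width has weight $8/(\pi j)^2$ at $|q|=j\pi$ for odd $j$, and hence $I=1$. Property 1) says that (\ref{scaled}) tends to 2.

\section{Concerning the Energy of a Domain Wall}

By a ``block'' we mean a rectangle of sites with a nonempty set of allowed occupation patterns, all of which agree on the boundary sites of the rectangle. The spins are unrestricted. The energy of a union of blocks is the minimum of $\langle K\rangle$ over states built from allowed patterns. No hopping between blocks survives this restriction, so there are no fermion signs between them.

Repeated reflection of a block $a$ in its sides generates a $2p\times2p'$ ``reflected array''. Joining two arrays changes the energy by at most a constant per joining bond. The energy of the array is therefore $4pp'\epsilon(a)+O(p+p')$, which defines $\epsilon(a)$. A product trial state shows that $\epsilon(a)$ exceeds the energy of $a$ by at most $C$ times its perimeter. Four facts will be needed.

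{\bf 1) Superadditivity:} Suppose that successive straight cuts divide $a$ into blocks $a_i$, and that the allowed set of $a$ is the product of theirs. If $b$ active bonds join different $a_i$, then
\be
\epsilon(a)\ge\sum_i\epsilon(a_i)+\frac b8 .
\label{super}
\ee
This is a chessboard estimate \cite{fl} with unequal blocks, as in Ref.~\cite{gll}. Chessboard estimates for diluted quantum magnets appear in Ref.~\cite{kl}.

It suffices to treat one vertical cut, into $a_1$ and $a_2$. Stack $2p'$ reflected copies of each vertically, and call the stacks $\alpha_1,\alpha_2$ and their left-right mirror images $\bar\alpha_1,\bar\alpha_2$. Consider all rings of $2^r$ stacks, with neighboring stacks coupled by the exchange term only. Let $\Delta$ be the energy of a ring minus $\epsilon(a_i)$ for each copy of $a_i$ in it.

Split a ring into equal halves, and let $\sum_\gamma\lambda_\gamma\psi_\gamma\otimes\psi'_\gamma$ be the Schmidt decomposition of its ground state. Each spin component on a cut bond contributes
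\be
\sum_{\gamma\gamma'}\lambda_\gamma\lambda_{\gamma'}S_{\gamma\gamma'}S'_{\gamma\gamma'}
\ge-\frac12\sum_{\gamma\gamma'}\lambda_\gamma\lambda_{\gamma'}
\big(|S_{\gamma\gamma'}|^2+|S'_{\gamma\gamma'}|^2\big).
\ee
Following Ref.~\cite{kls}, join the first half to its own mirror image in the state $\sum\lambda_\gamma\psi_\gamma\otimes\Theta\psi_\gamma$. Here $\Theta$ is time reversal, which preserves $K$ and the occupations and reverses the spins. The same term then equals $-\sum\lambda_\gamma\lambda_{\gamma'}|S_{\gamma\gamma'}|^2$. The second half can be doubled likewise, so $\Delta$ is at least the mean of its values for the two doubled rings.

Both doubles of a ring that minimizes $\Delta$ are therefore minimizers. Doubling at the end of an alternating run $\alpha\bar\alpha\alpha\cdots$ doubles the run, so some minimizer is entirely alternating. Mirror images share no active bonds, so this ring is a reflected array up to boundary terms, and $\min\Delta=O(2^r+p')$. On the other hand, the ring that repeats $\alpha_1\alpha_2\bar\alpha_2\bar\alpha_1$ has
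\[
\Delta=2^rp'\,[\epsilon(a)-b/8-\epsilon(a_1)-\epsilon(a_2)]+O(2^r+p').
\]
Letting $r,p'\to\infty$ gives (\ref{super}).

{\bf 2) Positivity:} A single site, full or empty, has $\epsilon=0$. By (\ref{super}), a block with only one allowed pattern has $\epsilon\ge B/8$. Since $K-T$ conserves the pattern, $K-T\ge B/8$ up to a perimeter term. The hopping term on a bond has norm $\tau$ and vanishes unless the bond is active, so $T\ge-\tau B$. Thus
\be
K\ge(\tfrac18-\tau)B-O(L),\qquad
\epsilon(a)\ge(\tfrac18-\tau)\min B\ge0,
\label{pos}
\ee
where the minimum is over the allowed patterns of $a$. The second inequality is the first applied to reflected arrays.

{\bf 3) Cutting by measurement:} Take any state, and let $\pi(n)$ be the probability of the pattern $n$ in it. Choose any conditional probability $P(\omega|n)$. Suppose that each outcome $\omega$ comes with a tiling by blocks, made by successive straight cuts, which allows every $n$ with $\pi(n)P(\omega|n)>0$. Let $W(\omega)$ be the right side of (\ref{super}) for this tiling. Then
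\be
\langle K\rangle\ge\E\Big[W(\omega)-\tau\sum_{e\ {\rm active}}\big(1-F(n,n^e)\big)\Big]-O(L),
\qquad F(n,n')=\sum_\omega\sqrt{P(\omega|n)P(\omega|n')},
\label{cut}
\ee
where $n^e$ is $n$ after a hop along $e$. On an open rectangle, $O(L)$ means a constant times the perimeter.

This is a lattice form of the IMS localization formula. To derive it, perform the measurement whose operators are $\sqrt{P(\omega|n)}$. On average it multiplies the elements of the density matrix between $n$ and $n'$ by $F(n,n')$. This leaves $\langle K-T\rangle$ unchanged. The ordered pair $(n,n^e)$ contributes to $\langle T\rangle$ an amount of modulus at most $\tau\sqrt{\pi(n)\pi(n^e)}\le\tau[\pi(n)+\pi(n^e)]/2$. The mean energy therefore rises by at most the sum subtracted in (\ref{cut}). After the outcome $\omega$, the energy is at least $W(\omega)-O(L)$, by (\ref{super}).

{\bf 4) The wall tension:} Let $\sigma_m$ be the infimum of $\epsilon(a)/{\rm width}(a)$ over blocks whose $m$ lowest rows are full and whose top row is empty. It is nondecreasing in $m$, and we define $\sigma=\lim_{m\to\infty}\sigma_m$. This definition includes the hopping to all orders. We claim that
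\be
\tfrac18-\tau\le\sigma_m\le\tfrac18-\tfrac14e_H\le0.295 .
\label{sigma}
\ee
The first inequality follows from (\ref{pos}), because every column has an active bond. For the second, take a column of $m$ full sites and one empty site. Its reflected array consists of Heisenberg strips of $2m$ rows. Restrict to each strip a symmetrized Heisenberg ground state of the plane, in which every bond has energy $e_H/2$. Per unit length the strip has $4m-1$ filled bonds and $2m$ electrons, so $2\epsilon\le1/4-e_H/2$.

The last inequality needs $e_H\ge-0.68$. Exact diagonalization gives $-0.67887$ per site for the periodic $6\times6$ cluster \cite{szp}, and a standard transfer-matrix argument shows that this is a lower bound on $e_H$. After a rotation on one sublattice, $-\vec S_i\cdot\vec S_j=\sum O_iO_j$, where $O$ runs over the real matrices $S^x,iS^y,S^z$. Use the Trotter formula, with separate factors for the bonds within columns, between even-odd columns, and between odd-even columns. Expand the last two kinds of factor and trace over each column. For a ring of $2p$ columns the partition function becomes $Z_{2p}={\rm Tr}\,({\cal T}{\cal T}^{\rm T})^p$ with ${\cal T}$ real. Hence $Z_{6r}\le Z_6^{\,r}$. Applying this in both directions, and then letting the temperature tend to zero and $r\to\infty$, gives the bound.

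\section{Transverse Fluctuations and the Cost of Tilting a Wall}

Let $\bar n(z)$ be the average of $n$ over the square $z+[0,\ell]^2$, with integers $\ell>2m$. For a vector $g$, let $g_>$ and $g_<$ be the larger and smaller of $|g_1|,|g_2|$, and put
\be
\phi_m(g)=\max\Big\{(1-8\tau)\Big(\sigma_mg_>+\frac{g_<}{8}\Big),\ \ \sigma_mg_>+\frac{g_<}{30}\Big\}.
\label{phi}
\ee
We shall show that every state obeys
\be
\langle K\rangle\ge\Big\langle\int\phi_m(\nabla\bar n)\,dz\Big\rangle
-C\frac m\ell\langle B\rangle-O(L).
\label{wall}
\ee

Divide the system into $\ell\times\ell$ boxes $Q$, using a grid with a uniformly random offset. Measure the occupations in the ``frame'' of each box, by which we mean its outermost $m$ rows and columns. Incomplete boxes are measured entirely and contribute $O(L)$. Let $f_Q$ be the number of active bonds within distance $m+2$ of the boundary of $Q$. The hops that touch the frame of $Q$ cost at most $\tau f_Q$ in (\ref{cut}).

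Number the columns of $Q$ by $j=1,\dots,\ell$, and let ``line $j$'' separate columns $j$ and $j+1$. Column $j$ has $A_j$ electrons and $v_j$ active bonds, and $b_j$ active bonds cross line $j$. Clearly $b_j\ge|A_{j+1}-A_j|$. Let $g_1=A_\ell-A_1$, and let $g_2$ be the corresponding difference between the top and bottom rows. Both are fixed by the frame. By symmetry we may assume $0\le g_1\le|g_2|$.

A column is ``spanning'' if its lowest $m$ sites are full and its highest $m$ are empty, or the reverse. There are thus three types of column, two spanning and one not, and the frame fixes the type. At least $|g_2|$ columns have different occupations at their two ends. Any of these that does not span has an active bond in the frame, so at least $|g_2|-f_Q$ columns span.

We now make one of two further measurements in each box, according to which term in (\ref{phi}) is larger. The boxes are treated independently, so for a hop that avoids the frames $F$ involves only one box. All estimates below are at fixed $n$.

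{\bf 1) Steep walls:} Measure the whole box and cut it into columns. Let $\chi_j=1$ for a spanning column and $\chi_j=0$ otherwise. Column $j$ has
\[
\epsilon\ge\max(\sigma_m\chi_j,\,v_j/8)\ge(1-8\tau)\sigma_m\chi_j+\tau v_j .
\]
The cuts add $\sum b_j/8$, and the lost hopping costs at most $\tau\sum(v_j+b_j)$. The box therefore contributes at least $(1-8\tau)(\sigma_m|g_2|+g_1/8)-Cf_Q$ to (\ref{cut}).

{\bf 2) Nearly straight walls:} The preceding measurement destroys the zero-point motion of the wall along its whole length, and for a small tilt this costs too much. We must find the $g_1$ real steps without disturbing the virtual ones. Charge conservation makes this possible.

For each of the $g_1$ half-integers $k$ between $A_1$ and $A_\ell$, choose independently a line $X_k$ with probability
\be
\pi_k(j)=\frac{4^{-\Phi_k(j)}}{Z_k},\qquad \Phi_k(j)=\sum_{i\le j}(A_i-k),\qquad 1\le j<\ell .
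\ee
A hop that avoids the frame and crosses line $j$ changes $\Phi_k(j)$ by $\pm1$, and changes no other value of $\Phi_k$. A vertical hop changes none.

Let $X$ consist of the $X_k$ together with the lines at which the type of column changes. There are at most $f_Q$ of the latter. Choose an independent integer $D\ge0$ with ${\rm Prob}(D\ge d)=2^{-d}$, and let $M$ be the set of lines within distance $D$ of $X$. The outcome $\omega$ records the $X_k$, $D$, and the occupations of all columns adjacent to a line of $M$. We cut the box along $M$. Write $p_j={\rm Prob}(j\in M)$ and $q_j={\rm Prob}(j-1\in M,\ j\in M)$.

Each piece has columns of a single type, so a spanning piece has $\epsilon\ge\sigma_m\times{\rm width}$. A column between two cuts also has $\epsilon\ge v_j/8$. The mean contribution of the box to $W$ is therefore at least
\be
\sigma_m(|g_2|-f_Q)+\frac18\sum_jp_jb_j+\sum_jq_j\Big(\frac{v_j}8-\sigma_m\Big)_+ .
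\label{gain}
\ee

Next we bound the cost. For a vertical hop in column $j$, the law of $(X_k,D)$ is unchanged. Thus $1-F$ is the probability that line $j-1$ or line $j$ lies in $M$, and this is at most $2q_j$.

For a hop across line $j$, keep in $F$ only the outcomes with ${\rm dist}(j,X)>D+1$. Their probability is at least $1-2p_j$. In these outcomes neither affected column is measured and no $X_k$ equals $j$, so only the normalizations $Z_k$ change:
\[
\frac{P(\omega|n^e)}{P(\omega|n)}\ge\prod_k\frac1{1+3\pi_k(j)}
\ge\prod_k[1-\pi_k(j)]^3\ge(1-p_j)^3 .
\]
Hence $F\ge(1-2p_j)_+(1-p_j)^{3/2}\ge1-\frac72p_j$. The total cost is at most
\be
\tfrac72\tau\sum_jp_jb_j+2\tau\sum_jq_jv_j
\le\tfrac72\tau\sum_jp_jb_j+16\tau\sigma_m\sum_jq_j+16\tau\sum_jq_j\Big(\frac{v_j}8-\sigma_m\Big)_+ .
\label{cost}
\ee

Two sums remain. Since $\E(2D+1)=3$,
\[
\sum_jq_j\le\E|M|\le3(g_1+f_Q).
\]
For the other sum, call line $j$ a ``step at level $k$'' if $A_j<k<A_{j+1}$. From any other line, move left if $A_j>k$ and right otherwise. Each move lowers $\Phi_k$ by at least $1/2$, and so at least doubles $\pi_k$. Because $A_1<k<A_\ell$, the motion ends at a step. Summing a geometric series on each side of each step shows that $X_k$ is a step at level $k$ with probability at least $1/3$. A line is a step for at most $b_j$ levels, so
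\[
\sum_jp_jb_j\ge\E\sum_{j\in X}b_j\ge g_1/3 .
\]
Subtracting (\ref{cost}) from (\ref{gain}), we find that the box contributes at least
\be
\sigma_m|g_2|+\Big[\frac13\Big(\frac18-\frac72\tau\Big)-48\tau\sigma_m\Big]g_1-Cf_Q .
\ee
For $\tau\le1/2000$ and $\sigma_m\le0.295$, the square bracket exceeds $0.034>1/30$.

Each box thus contributes at least $\phi_m(g)-Cf_Q$. For $z$ in the unit cell at the lower left corner of $Q$, we have $\ell^2\nabla\bar n(z)=g+O(f_Q)$. Averaging over the offset gives each position of $Q$ the weight $\ell^{-2}$, and a given bond is counted in $f_Q$ for at most $Cm\ell$ positions. Since $\phi_m$ is homogeneous and Lipschitz, (\ref{wall}) follows.

Let $\phi$ be (\ref{phi}) with $\sigma$ in place of $\sigma_m$. The property of it that we need is
\be
\phi(g)\ge\sigma|g|,\qquad\mbox{with equality only on the lattice axes.}
\label{axes}
\ee
To see this, put $s=g_</g_>$. For $0<s\le1/5$ we have $\sigma\sqrt{1+s^2}\le\sigma+\sigma s/10<\sigma+s/30$. For $1/5\le s\le1$, the first term of (\ref{phi}) is at least $0.996\,(1+0.423s)\,\sigma g_>$, by (\ref{sigma}). The factor $0.996\,(1+0.423s)$ exceeds $\sqrt{1+s^2}$ at both ends of the interval ($1.080>1.020$ and $1.417>1.415$), and hence throughout it by convexity.

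\section{Wide Stripes as Variational States}

We next show that the ground-state value of (\ref{scaled}) is at most $2+o(1)$. The definition of $\sigma$ says nothing about the position or shape of the wall, so we first need a wall of nearly optimal energy on a layer of prescribed thickness.

{\bf 1) The building block:} For each $0<\delta<1$ there is a width $w$ with the following property. For every $r$ there is a $w\times(r+1)w$ block $a$ with a definite electron number $N_a$ and with $\epsilon(a)\le(\sigma+\delta)w$. Its top $w$ rows are empty, and its other rows contain at most $Cw^3$ holes.

To construct it, take $m=(r+1)w$ and a block admissible in the definition of $\sigma_m$, with $\epsilon/{\rm width}\le\sigma+\delta/2$. Add $2w$ empty rows on top, which does not change $\epsilon$. Consider the ground state of a large reflected array of this block, and call each row of copies a layer. Up to boundary terms, per unit length of layer, $\langle K\rangle\le\sigma+\delta/2$, and $\langle B\rangle\le C$ by (\ref{pos}).

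Overlay a square grid of mesh $w$ with random offset. Together with the layer boundaries, it divides the array into cells. Measure the occupations next to the grid lines and the electron number in each cell, and regard each cell as the block defined by its boundary occupations and this number. A given hop alters the outcome with probability at most $C/w$.

Apply (\ref{cut}) to the tiling by ``towers'', that is, vertical stacks of cells that extend through one layer. Since $\epsilon\ge0$, some tower of width $w$ has $\epsilon/w\le\sigma+\delta/2+C/w$. This is at most $\sigma+\delta$ if $w$ is large, independently of $r$.

Orient this tower with its full end down. It has at least $r$ complete full cells near the bottom and a complete empty cell near the top. Let $a$ consist of the lowest empty cell and the $r$ cells beneath it. By (\ref{super}) and (\ref{pos}), discarding the other cells does not increase $\epsilon$. Each of the $r$ cells is either full or contains an active bond. By (\ref{pos}), at most $Cw$ of them are not full, which proves the claim.

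{\bf 2) The trial state:} Take $r=\lfloor h/2w\rfloor$. Reflect $a$ in its bottom edge, and then repeatedly sideways. The result is a horizontal slab with empty margins. Per unit length it has $\nu=2N_a/w=h+O(w^2)$ electrons and energy $2\epsilon(a)/w$.

Put $\lfloor N/\nu L\rfloor$ slabs of length $2w\lfloor L/2w\rfloor$ on the torus, each in its ground state. Space them equally, up to rounding to the lattice. For large $L$ their spacing $\Lambda$ approaches $\nu/(1-x)=2h[1+o(1)]$. Add the missing $O(L)$ electrons anywhere outside the slabs. Then
\[
h\langle K\rangle/L^2\le\sigma+\delta+o(1).
\]

Every pattern in this state has the form $n=n_*+d_1+d_2$. Here $n_*$ describes exact stripes of width $\nu$ and period $\Lambda$. The function $d_1$ equals $n-n_*$ on the slabs, and $d_2$ is bounded and supported on an area $O(L)$. The quantity $\sqrt I$ is a seminorm of the pattern, and $I\to1$ for $2n_*-1$. It remains to show that $d_1$ and $d_2$ are negligible.

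Measure lengths in units of $h$, and use normalized Fourier coefficients. The slabs consist of rectangles of bounded diameter, each made of two copies of $a$, and $d_1$ has zero integral on each. The Poincar\'e inequality gives $\sum|\hat d_1|^2/q^2\le C\sum|\hat d_1|^2\le Cw^2/h$. By the Schwarz inequality, $\sum|\hat d_1|^2/|q|\le Cw^2/h$.

For $d_2$, both $|\hat d_2|$ and $\sum|\hat d_2|^2$ are $O(1/L)$. Splitting the sum at $|q|=L^{-1/2}$ gives $\sum_{q\neq0}|\hat d_2|^2/|q|=O(L^{-1/2})$.

Thus $I\to1$ in the trial state. Since $\delta$ was arbitrary, the ground states obey
\be
\limsup\Big[\frac{h\langle K\rangle}{\sigma L^2}+I(\mu)\Big]\le2 .
\label{upper}
\ee

\section{Coulomb Frustration and the Selection of Stripes}

By (\ref{pos}) and (\ref{upper}), $h\langle B\rangle/L^2$ is bounded in the ground states. This is the mean wall length per unit area of the field $u$, so the laws of $u$ are tight in $L^1_{\rm loc}$. Any subsequence therefore has a further subsequence that converges to a stationary field with values $\pm1$. Along it, $G$ converges pointwise and $\mu$ converges weakly.

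Choose $m\sim h^{1/4}$ and $\ell\sim h^{1/2}$. Let $\lambda$ be the mean distribution of the unit vector $\theta=\nabla\bar n/|\nabla\bar n|$, taken with the weight $hL^{-2}|\nabla\bar n|\,dz$. Its mass is at most $h\langle B\rangle/L^2$, so we may assume that it converges too. From now on $u,G,\mu,\lambda$ denote the limits, and $P$ is the mass of $\lambda$.

For every pattern, $\int|n-\bar n|\le\ell B$ and $\int|\bar n(z+hr)-\bar n(z)|\,dz\le h\int|r\cdot\nabla\bar n|$. Together with (\ref{wall}), these give
\be
1-G(r)\le2\int|\theta\cdot r|\,d\lambda,\qquad
\int\phi\,d\lambda\le\liminf\frac{h\langle K\rangle}{L^2}.
\label{limit}
\ee
The atom at $q=0$ that was omitted in (\ref{scaled}) has mass $(1-2x)^2\to0$. By lower semicontinuity, the limit $\mu$ has no atom at the origin, and $I(\mu)$ is at most the lower limit of $I$ along the sequence.

{\bf 1) The Coulomb energy:} The first inequality in (\ref{limit}) implies
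\be
I(\mu)\ge2-P .
\label{coulomb}
\ee
This step uses Reggiani's comparison kernel for the Yukawa potential \cite{reg1}, superposed by means of $1/|q|=(2/\pi)\int_0^\infty d\kappa/(q^2+\kappa^2)$. We give the derivation for completeness. Direct integration shows that
\be
\frac{1+\cosh\kappa}{q^2+\kappa^2}=\frac{1+\cos|q|}{q^2+\kappa^2}
+\int_0^1\cosh[\kappa(1-s)]\,\frac{\sin(s|q|)}{|q|}\,ds .
\label{kernel}
\ee
The first term is nonnegative. In the second, $\sin(s|q|)/(s|q|)$ is the average of $\cos(s\,q\cdot\Omega)$, where $\Omega$ is the projection on the plane of a uniform unit vector in three dimensions. The average of $|\theta\cdot\Omega|$ is $1/2$, so (\ref{limit}) gives
\[
\int\frac{\sin(s|q|)}{|q|}\,d\mu\ge s(1-Ps).
\]
Divide (\ref{kernel}) by $1+\cosh\kappa$ and integrate over $\mu$ and $\kappa$. The result is $I(\mu)\ge c_1-c_2P$, with finite constants. Equality holds exactly when $\mu$ is carried by the circles on which $|q|$ is an odd multiple of $\pi$, and the first inequality in (\ref{limit}) is an equality for $|r|\le1$.

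A square wave of width $1/P$ satisfies that inequality, with $\lambda$ a point mass $P$, and it has $I=1/P$. For $P=1$ it satisfies both conditions for equality. The line $c_1-c_2P$ is therefore the tangent to $1/P$ at $P=1$, which is (\ref{coulomb}).

Combining (\ref{axes}), (\ref{upper}), (\ref{limit}), and (\ref{coulomb}), we obtain
\be
2\ge\frac1\sigma\int\phi\,d\lambda+I(\mu)\ge P+(2-P).
\ee
All the inequalities are therefore equalities. This proves property 1).

{\bf 2) The Bragg peaks:} By (\ref{axes}), $\lambda$ is carried by the two axes, with masses $P_1$ and $P_2$. Hence $G(r)=1-2P_1|r_1|-2P_2|r_2|$ for $|r|\le1$. For such $r$,
\be
\int(1-\cos q_1r_1)(1-\cos q_2r_2)\,d\mu
=1-G(r_1,0)-G(0,r_2)+\frac{G(r_1,r_2)+G(r_1,-r_2)}2=0 .
\label{mixed}
\ee
So $\mu$ is carried by the axes, and therefore by the points $(\pm j\pi,0)$ and $(0,\pm j\pi)$ with $j$ odd. For $0\le s\le1$ it follows that
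\[
\int\cos(s|q|)\,d\mu=G(s,0)+G(0,s)-1=1-2Ps .
\]
Setting $s=1$ gives $P=1$. The cosine series of $1-2s$ then gives the weights $8/(\pi j)^2$. The lattice structure factor has the same limit, since the cell form factor tends to one at $k=q/h$. This proves property 3).

{\bf 3) Stripes rather than checkerboards:} Because $\mu$ is carried by the axes, the left side of (\ref{mixed}) vanishes for all $r$. It is one quarter of the mean square of the mixed second difference of $u$. Thus, almost surely, $u=u_1(z_1)+u_2(z_2)$. Since $u$ takes only two values, one of the two terms is constant, and $u$ depends on a single coordinate.

Because $G(1,1)=-1$, the profile changes sign under a unit shift. Its first Fourier coefficient $\hat u$ obeys $|\hat u|\le2/\pi$, with equality only for a square wave of unit width. But $2\,\E|\hat u|^2=\mu(|q|=\pi)=8/\pi^2$. So the limit is almost surely such a square wave.

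The $L^1$ distance, on a square of side $R$, from $u$ to the set of these square waves is bounded and continuous in $u$. It vanishes in every subsequential limit, so its mean tends to zero along the original sequence. This proves property 2) and completes the proof of the theorem.

\section{Some comments on the stripe state}

We end with what the theorem implies and what it leaves open.

\subsection{Spins and thermal fluctuations}

Per site, $\langle K\rangle$, $\langle B\rangle$, and $\langle T\rangle$ are all $O(1/h)$. The exchange energy per electron therefore tends to $e_H$, and in this sense the full stripes are pieces of the undoped antiferromagnet. N\'eel order is neither assumed nor proved.

The ground-state property entered only through (\ref{upper}). The conclusions therefore hold for every state whose energy per site is within $o(\sqrt V)$ of the minimum. Since the entropy per site is at most $\ln3$, this includes thermal states at temperatures $o(\sqrt V)$.

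\subsection{Limits of the result}

The theorem gives stripe order over a number of periods that diverges in the limit. It does not give long-range order at fixed $V$, and it does not identify the limiting pattern at a fixed $x\ne1/2$.

The ratio $J/|t|=2000$ has not been optimized. Its size comes from the small margin in (\ref{axes}) for diagonal walls and from the constants in Sec.~III. The method does, however, require the hole-rich phase to be empty, since the hopping must be confined to the walls. It says nothing about the narrow metallic antiphase stripes of the cuprates, where $J<t$ and the relevance of phase separation has been disputed \cite{ws}.

\end{document}
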